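# Bisimplicial vertices in C₄-free odd-signable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky and Seymour proved that if $G$ is even-hole-free and $K$ is a non-dominating clique of size at most two, then some vertex outside $N[K]$ is bisimplicial. We strengthen this in three ways. We extend it to all graphs with no induced four-cycle, theta, prism or even wheel. We show that $K$ may be replaced by a hole, a statement whose 2008 proof for even-hole-free graphs was flawed and was left unrepaired. We also show that $K$ may be replaced by any connected set whose non-neighbourhood is not chordal. In particular, $\chi\le 2\omega-1$ holds throughout the larger class. The proof is self-contained and uses no decomposition theorem.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four, and a graph without holes is *chordal*. A vertex is *bisimplicial* if its neighbourhood is the union of two cliques. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$.

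### Previous results

The strongest previous theorem on this subject is the following. It settles a conjecture of Reed.

**Theorem A** (Chudnovsky and Seymour [3, 1.2]). *Let $G$ be even-hole-free, and let $K$ be a clique with $|K|\le2$ and $N[K]\ne V(G)$. Then some vertex outside $N[K]$ is bisimplicial.*

It gives $\chi\le2\omega-1$, still the best general bound for even-hole-free graphs (see [10]).

Addario-Berry, Chudnovsky, Havet, Reed and Seymour [1] had earlier claimed Theorem A, together with the same statement for a hole in place of $K$. Rong Wu found an error in the proof of the hole statement [1, 3.1]. Chudnovsky and Seymour write that they still believe that statement but could not fix the error. Their proof of Theorem A avoids it by means of two decomposition theorems.

Much of the structure theory of even-hole-free graphs holds in a larger class, defined by the following graphs.

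- A *theta* consists of two non-adjacent vertices joined by three internally disjoint paths, with no other edges.
- A *prism* consists of two disjoint triangles joined by three disjoint paths, with no other edges.
- An *even wheel* consists of a hole and a vertex with an even number, at least four, of neighbours in it.

Let $\mathcal C$ be the class of graphs with no induced $C_4$, theta, prism or even wheel. These are the $C_4$-free *odd-signable* graphs [4]. Each excluded graph contains an even hole, so $\mathcal C$ contains all even-hole-free graphs. Graphs in $\mathcal C$ can have holes of every length at least five.

The decomposition theorems of [5, 7] hold for $\mathcal C$. Da Silva and Vušković [6] proved that every non-null graph in $\mathcal C$ has a vertex with chordal neighbourhood. General results on induced subdivisions [11, 2, 9] bound the chromatic number in $\mathcal C$ by a polynomial in $\omega$. I know of no earlier linear bound, and of no earlier proof that these graphs have bisimplicial vertices.

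### New results

**Theorem 1.** *Let $G\in\mathcal C$, let $F\subseteq V(G)$ be non-empty and connected, and let $S$ be a component of $G\setminus N[F]$. Then $S$ contains a bisimplicial vertex of $G$ in each of the following cases:*

1. *$|F|\le2$;*
2. *$F$ induces a hole;*
3. *$S$ contains a hole.*

Case 1 extends Theorem A to $\mathcal C$. Case 2 proves the hole statement of [1], also in the larger class. Case 3 places no further restriction on $F$. Cases 2 and 3 are new even for even-hole-free graphs.

**Corollary 2.** *Every non-null $G\in\mathcal C$ has a bisimplicial vertex. Consequently $G$ is $(2\omega(G)-2)$-degenerate, and $\chi(G)\le2\omega(G)-1$.*

*Proof.* If $G$ is complete, every vertex is bisimplicial. Otherwise apply case 1 to a vertex that has a non-neighbour. A bisimplicial vertex has degree at most $2\omega(G)-2$, and $\mathcal C$ is hereditary. ∎

This extends the bound $2\omega-1$ to $\mathcal C$; it does not lower the bound for even-hole-free graphs.

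Song [12] proved the conclusion of the next corollary for every $C_4$-free graph all of whose non-null induced subgraphs have a bisimplicial vertex. So Corollary 2 gives the Erdős–Lovász Tihany conjecture for $\mathcal C$.

**Corollary 3.** *If $G\in\mathcal C$ and $\omega(G)<\chi(G)=s+t-1$ with $s,t\ge2$, then $V(G)$ has a partition into two sets inducing subgraphs of chromatic number at least $s$ and at least $t$, respectively.*

For the induction we also treat three-vertex paths. Let $F$ be an induced path $k_1k_2k_3$. An edge $cc'$ of $G\setminus N[F]$ is *exceptional for $F$* if there are four pairwise non-adjacent vertices $a,b,a',b'$ whose neighbours in $F\cup\{c,c'\}$ are exactly
$$a:\{c,k_1\},\qquad b:\{c,k_2,k_3\},\qquad a':\{c',k_3\},\qquad b':\{c',k_1,k_2\}.$$
We prove the following statement, which contains Theorem 1.

**Theorem 4.** *Let $G\in\mathcal C$, let $F$ be non-empty and connected, and let $S$ be a component of $G\setminus N[F]$ containing no bisimplicial vertex of $G$. Then:*

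- *(i) $G[S]$ is chordal;*
- *(ii) $|F|\ge3$, and $F$ is not a hole;*
- *(iii) if $F$ is a three-vertex path, then $S$ contains an edge that is exceptional for $F$.*

### Limits of the theorem

The nine vertices in the definition of an exceptional edge induce a graph whose holes have length five or seven. Neither $c$ nor $c'$ is bisimplicial in it. So case 1 of Theorem 1 does not extend to three-vertex paths, or to the non-adjacent pair $\{k_1,k_3\}$, even for even-hole-free graphs.

It does not extend to triangles either: join a vertex to the three vertices of a triangle $F$ by paths of length two.

Finally, $C_4$ must be excluded, because the cube is odd-signable and has no bisimplicial vertex.

### Method

The idea of treating edges and holes in one induction comes from [1]. The new ingredient is (i). Since it concerns an arbitrary connected set $F$, we can enlarge $F$ during the induction. In a minimal counterexample, every hole in $S$ must then dominate $N(S)$, which leaves few configurations. Once $S$ is known to be chordal, we finish by examining a simplicial vertex of $G[S]$. The only outside fact used is Dirac's theorem [8]: every non-null chordal graph has a *simplicial* vertex, that is, one whose neighbourhood is a clique.

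## 2. Three lemmas on holes

Throughout, $G\in\mathcal C$. We identify induced subgraphs with their vertex sets, and all paths are induced. A set $A$ *dominates* $B$ if $B\subseteq N[A]$. Two disjoint sets are *anticomplete* if no edge joins them. Every hole has length at least five, so no edge of a hole dominates the hole.

We write paths and holes by juxtaposition. If $D$ is connected, $xDy$ denotes a path from $x$ to $y$ with interior in $D$. When $x,y$ are adjacent, this is just the edge $xy$.

Let $H$ be a hole and let $v\in N(H)$. With respect to $H$, we call $v$:

- a *pendant* if it has exactly one neighbour in $H$, called its *foot*;
- a *hat* if it has exactly two neighbours in $H$ and they are adjacent;
- *big* if it has at least three neighbours in $H$.

Since $G$ has no theta or even wheel, we have the following rule.

> **Parity rule.** Every vertex of $N(H)$ is a hat or has an odd number of neighbours in $H$.

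A *twin* is a vertex whose neighbours in $H$ are exactly three consecutive vertices; the middle one is its *centre*. A *bug* is a vertex with exactly three neighbours in $H$, of which two are adjacent and the third, its *apex*, is adjacent to neither.

A *sector* of a big vertex $y$ is a subpath $\Sigma$ of $H$ of length at least two whose ends are its only vertices adjacent to $y$. Then $\Sigma\cup\{y\}$ is a hole.

Two vertices of $N(H)$ are *linked* if they are adjacent, or both have neighbours in one connected set disjoint from $N[H]$.

The first lemma collects standard attachment arguments; compare [1] and [3, 5.1].

**Lemma 5.** *Let $H$ be a hole.*

- *(a) Linked pendants have equal or adjacent feet.*
- *(b) Linked hats have the same neighbours in $H$.*
- *(c) A big vertex linked to a pendant $p$ is adjacent to $p$ or to the foot of $p$.*
- *(d) If two big vertices are linked and non-adjacent, then one is a twin, with centre $h$ say. The other is either a bug with apex $h$ or a twin whose centre is adjacent to $h$.*
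- *(e) Let $D$ be connected and disjoint from $N[H]$. Let $y,z\in N(D)$ be non-adjacent twins with adjacent centres $h,h'$. Then every hat or big vertex in $N(D)$ has a neighbour in $\{h,h'\}$.*

In (d), the two vertices have a common neighbour in $H$. Moreover, each has exactly two neighbours, which are adjacent, in every sector of the other.

*Proof.* If (a) fails, $H$ and a linking path form a theta. If (b) fails, they form a prism when the two pairs of neighbours are disjoint, and an even wheel when the pairs share a vertex. If (c) fails for a big vertex $y$, then the foot $h$ of $p$ is interior to a sector of $y$. That sector and a linking path give a theta with ends $h,y$.

(d) Let the vertices be $y,z$. Since they are linked and there is no theta:

$(*)$ there are no two paths from $y$ to $z$ whose interiors are anticomplete subsets of $H$.

The common neighbours of $y,z$ form a clique. So $z$ has a neighbour in the interior of a sector $\Sigma$ of $y$. Let $e,e'$ be the ends of $\Sigma$. If this were the only neighbour of $z$ in $\Sigma$, there would be a theta between it and $y$. By $(*)$, $z$ does not have two non-adjacent neighbours in $\Sigma$. Hence $z$ has exactly two neighbours $a,a'$ in $\Sigma$, and they are adjacent. Let $e,a,a',e'$ be in order.

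Both $y$ and $z$ have neighbours in the path $\Sigma'=H\setminus\Sigma$. By $(*)$, the interior of $y\Sigma'z$ is anticomplete to neither of the subpaths $e\cdots a$ and $a'\cdots e'$ of $\Sigma$. It therefore contains both ends of $\Sigma'$. So $y$ and $z$ each have exactly one neighbour in $\Sigma'$, at opposite ends.

If $\Sigma'=\{h\}$, then $y$ is a twin with centre $h$, and $z$ has neighbours $h,a,a'$, as required. Otherwise, we may assume that $y$ is adjacent to the end of $\Sigma'$ next to $e$. Then $y$ is a bug with apex $e'$. Now $z$ has a neighbour in the interior of the other sector of $y$, so by the argument above it has two adjacent neighbours there. Thus $a'=e'$, and $z$ is a twin with centre $e'$.

(e) Suppose that $x\in N(D)$ is a hat or big vertex anticomplete to $\{h,h'\}$. If $x$ is big, then (d) shows that it is adjacent to both $y$ and $z$, and $xyhzx$ is a $C_4$.

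So $x$ is a hat. Take a shortest path in $D\cup\{x\}$ from $x$ to a vertex adjacent to $y$ or $z$. Its last vertex is not adjacent to both, since it is not adjacent to $h$. By symmetry, assume that it is adjacent to $z$. Then $x,z$ are linked hats of the hole $(H\setminus\{h\})\cup\{y\}$. Only $z$ is adjacent to $h'$, contrary to (b). ∎

The next lemma is a form of the known cutset theorem for short pyramids; see [5] and the proof of [3, 7.6].

**Lemma 6.** *Let $y$ be a bug of a hole $H$, with apex $s$ and other neighbours $h,e$. Let $R_1=su\cdots h$ and $R_2=st\cdots e$ be its sectors. Put $I_1=R_1\setminus\{s,u,h\}$ and $I_2=R_2\setminus\{s,t,e\}$. These sets are non-empty; let $C_i$ be the component of $G\setminus N[\{s,y\}]$ containing $I_i$. Then $C_1$ is anticomplete to $I_2\cup\{e\}$, and $C_2$ is anticomplete to $I_1\cup\{h\}$.*

*Proof.* The sets $I_i$ are non-empty because there is no $C_4$. For the hole $H_2=R_2\cup\{y\}$, the vertex $u$ is a pendant with foot $s$, and $h$ is a hat with neighbours $y,e$.

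Suppose that $C_1=C_2$. Let $r_1\cdots r_k$ be the interior of a shortest path from $I_1$ to $I_2$ in this component. Let $r_i$ be its first vertex with a neighbour in $R_2$. With respect to $H_2$, this vertex is linked to $u$ and to $h$ through $I_1\cup\{r_1,\dots,r_{i-1}\}$.

By Lemma 5(b), $r_i$ is not a hat. If it is big, then it is adjacent to $u$ by Lemma 5(c). In that case $r_ius$ and two paths through $H_2$ form a theta with ends $r_i,s$. So $r_i$ is a pendant, and its foot is $t$ by Lemma 5(a). In particular $i<k$.

Thus $t$ has a neighbour in $\{r_1,\dots,r_{k-1}\}$. The vertex $e$ has none there, since otherwise we obtain a theta with ends $t,e$ containing $H_2$. Symmetrically, $u$ has a neighbour in $\{r_2,\dots,r_k\}$, and $h$ has none there.

Not both $u$ and $t$ have neighbours in $\{r_2,\dots,r_{k-1}\}$, since that would give a theta containing $H$. By symmetry, assume that $t$ has none. Then $t$ is adjacent to $r_1$. No $r_j$ is adjacent to both $u$ and $t$, because there is no $C_4$. Let $r_j$ be the first neighbour of $u$; so $j\ge2$. The paths
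$$r_1tsu,\qquad r_1r_2\cdots r_ju,\qquad r_1I_1u$$
form a theta. Hence $C_1\ne C_2$, and $C_1$ is anticomplete to $I_2$.

Suppose that $e$ has a neighbour in $C_1$. If $t$ also has one, then $H_2$ and $tC_1e$ form a theta. Otherwise, $H_2$ and a path from $s$ to $e$ through $C_1\cup\{u\}$ form a theta. This proves the assertion for $C_1$, and the other is symmetric. ∎

The third lemma is essentially contained in the proof of [3, 7.5]; compare also [6].

**Lemma 7.** *Let $v_1\cdots v_5v_1$ be a hole in $N(s)$, and let $D$ be connected and disjoint from $N[s]$. Then no three consecutive vertices of the hole all have neighbours in $D$.*

*Proof.* For a connected set $D'$ disjoint from $N[s]$, let $A(D')$ be the set of vertices $v_i$ with a neighbour in $D'$. Reading indices modulo five, we have:

$(\dagger)$ if $v_i,v_{i+2}\in A(D')$, then $v_{i+3}$ or $v_{i+4}$ belongs to $A(D')$.

Indeed, otherwise $s$ has exactly four neighbours in the hole $v_iD'v_{i+2}v_{i+3}v_{i+4}v_i$.

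Take a minimal counterexample $D$. By $(\dagger)$, $|A(D)|\ge4$. Each set $A(\{d\})$ is a clique, since there is no $C_4$; so $|D|\ge2$. If $d$ is not a cut vertex of $D$, then $T(d)=A(D)\setminus A(D\setminus\{d\})$ is a clique whose removal from $A(D)$ leaves no three consecutive vertices. Hence $|A(D)|=4$, say $A(D)=\{v_1,v_2,v_3,v_4\}$, and $T(d)$ contains $v_2$ or $v_3$.

The sets $T(d)$ are disjoint, so $D$ has at most two non-cut vertices. Thus $D$ is a path, with ends $d,d'$ that are the unique neighbours in $D$ of $v_2,v_3$, respectively. The pairs $v_1d'$ and $v_4d$ are non-edges. By $(\dagger)$, not both $v_1$ and $v_4$ have neighbours in the interior of $D$. By symmetry, assume that $d'$ is the only neighbour of $v_4$ in $D$.

Let $v_1$ have $n\ge1$ neighbours in $D$. It has $n+2$ neighbours in the hole $v_2Dv_4sv_2$, so $n$ is odd. It is therefore a hat of the hole $v_2Dv_3v_2$, and its only neighbour in $D$ is $d$. The triangles $\{d,v_1,v_2\}$ and $\{d',v_4,v_3\}$, with the paths $D$, $v_1v_5v_4$ and $v_2v_3$, now form a prism. ∎

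## 3. A minimal counterexample

Suppose that Theorem 4 fails in $G$. Choose a counterexample $(F,S)$ with $|S|$ minimum, and put $X=N(S)$. Every vertex of $X$ has a neighbour in each of the anticomplete connected sets $F$ and $S$.

An *anchor* is a clique of size one or two, or a hole, that meets $S\cup X$.

**Lemma 8.** *Let $A$ be an anchor.*

- *(a) Every $m\in S\setminus N[A]$ is joined to $X$ by a path of $G\setminus N[A]$ with all vertices except the last in $S$.*
- *(b) If also $g\in N[A]$ is adjacent to $m$, then there is a path $gv_1\cdots v_k$ with $v_1,\dots,v_{k-1}\in S$, $v_k\in X$, and no $v_i$ in $N[A]$.*
- *(c) If $A$ dominates $X$, then it dominates $S$.*

*Proof.* If (a) fails, the component of $G\setminus N[A]$ containing $m$ is a subset of $S$. It is a proper subset, since $N[A]$ meets $S$. It therefore gives a smaller counterexample to (ii). Parts (b) and (c) follow from (a). ∎

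## 4. The set $S$ is chordal

Suppose that $S$ contains a hole. Statements (4.1)–(4.4) apply to every hole $H\subseteq S$.

**(4.1)** *$H$ dominates $S\cup X$, and any two vertices of $X$ are linked with respect to $H$.*

If $x\in X$ has no neighbour in $H$, then the component of $G\setminus N[F\cup\{x\}]$ containing $H$ is a proper subset of $S$ and violates (i). So $H$ dominates $X$, and hence $S$ by Lemma 8(c). The vertices of $X$ are linked through $F$. ∎

**(4.2)** *$X$ contains a pendant of $H$.*

Suppose not. We first show that $X$ contains no bug. Let $z\in X$ be a bug with apex $h$. By Lemma 5(d), every vertex of $X\setminus N[\{z,h\}]$ is a hat. By Lemma 8(a), each of the two components in Lemma 6 contains such a hat. These hats have the same neighbours in $H$. Lemma 6 then forces those neighbours to be the two neighbours of $h$ in $H$, which are not adjacent. This is a contradiction.

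Next, the big vertices in $X$ form a clique. Otherwise, by Lemma 5(d), two of them are non-adjacent twins with adjacent centres. By Lemma 5(e), the edge between these centres dominates $X$. It does not dominate $H$, contrary to Lemma 8(c).

Choose an edge $gg'$ of $H$ whose ends are adjacent to all hats in $X$. By Lemma 8(c), some big vertex of $X$ is anticomplete to $\{g,g'\}$. Let $y$ be any such vertex, and let $e\cdots gg'\cdots e'$ be its sector containing $gg'$. The anchor $\{y\}$ does not dominate $H$, so some hat $t\in X$ is non-adjacent to $y$. The hole $ye\cdots gtFy$ dominates $X$, and hence $H$. Therefore the subpath $g'\cdots e'$ has no interior vertex.

Let $f$ be the neighbour of $g'$ in $H$ other than $g$. We have shown that every big vertex of $X$ anticomplete to $\{g,g'\}$ is adjacent to $f$. By Lemma 8(c), some big vertex $y'\in X$ is anticomplete to $\{g',f\}$. It must be adjacent to $g$. But then the anchor $\{y',g\}$ dominates $X$ and not $f$, a contradiction. ∎

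**(4.3)** *All pendants of $H$ in $X$ have the same foot.*

Suppose that $p,p'\in X$ are pendants with distinct feet $h,h'$. These feet are adjacent, and every pendant in $X$ has one of them as its foot. By Lemma 5(c), the hole $phh'p'Fp$ dominates all pendants and big vertices in $X$. It does not dominate $H$. So some hat $t\in X$ is anticomplete to $\{h,h'\}$.

Write $H=h\cdots gg'\cdots h'h$, where $g,g'$ are the neighbours of $t$. Since $|H|\ge5$, we may assume that the subpath $h\cdots g$ has an interior vertex. Let $m$ be its interior vertex adjacent to $g$. The hole
$$A=tg'\cdots h'p'Ft$$
does not dominate $m$. It dominates all of $X$ except possibly pendants with foot $h$. By Lemma 8(b), there is a path $P$ from $g$ to such a pendant $x$, with interior in $S$ and with $P\setminus\{g\}$ disjoint from $N[A]$.

The paths $P$, $gg'\cdots h'p'$ and $p'Fx$ form a hole. The neighbours of $h$ in it are $h'$ and its neighbours in $P$, and they include the non-adjacent pair $h',x$. By the parity rule, $h$ has an even number of neighbours in $P$.

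Consequently $h$ is a hat of the hole formed by $P$ and $gtFx$. The vertex $g'$ is also a hat of this hole, with neighbours $g,t$. They are linked by the path $hh'\cdots g'$. Since $h$ is not adjacent to $t$, this contradicts Lemma 5(b). ∎

**(4.4)** *$H$ can be written $hmgg'm'h$, where $h$ is the foot of all pendants in $X$. There is a hat in $X$, and every hat in $X$ has neighbours $g,g'$. Every other vertex of $X$ is adjacent to $h$.*

Let $p\in X$ be a pendant, with foot $h$. The anchor $\{p,h\}$ dominates all pendants and big vertices in $X$, but not $H$. So some hat $t\in X$ is anticomplete to it. Let $g,g'$ be the neighbours of $t$.

Consider the two paths of $H$ from $h$ to $g$ avoiding $g'$, and from $h$ to $g'$ avoiding $g$. Either one, together with $p$, $t$ and $pFt$, forms a hole that dominates $X$, and hence $H$. So the other has length at most two. As $|H|\ge5$, both have length exactly two.

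A big vertex of $X$ non-adjacent to $h$ would be adjacent to $p$. It would then be non-adjacent to $m$ and $m'$, since there is no $C_4$. This leaves it at most two neighbours in $H$, which is impossible. ∎

Call a hole in $S$, labelled as in (4.4), *standard*. A *leg at $g'$* is a path $g'v_1\cdots v_k$ with $v_1,\dots,v_{k-1}\in S$, $v_k\in X$, and no $v_i$ in $N[\{m,g\}]$. Its end $v_k$ is not a hat, so it is adjacent to $h$. For a hat $t\in X$, the leg is *$t$-free* if no $v_i$ is adjacent to $t$.

Legs at $g$ are defined symmetrically. The next three statements hold for every standard hole, in both orientations.

**(4.5)** *The vertex $h$ has an odd number of neighbours in every $t$-free leg.*

Consider the hole $tg'v_1\cdots v_kFt$. The vertex $g$ is a hat of it, with neighbours $t,g'$. The vertex $h$ is adjacent to $v_k$ but not to $t$, and it is linked to $g$ through $m$. By Lemma 5(b), $h$ is not a hat. Apply the parity rule. ∎

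**(4.6)** *$X$ contains no twin with centre $m$ or $m'$.*

Suppose that $x\in X$ is a twin with centre $m$. The anchor $\{x,h\}$ does not dominate $g'$, so some hat $t\in X$ is non-adjacent to $x$. The hole $A=tgxFt$ does not dominate $m'$. Lemma 8(b) gives a path $P=g'v_1\cdots v_k$ with interior in $S$, with $v_k\in X$, and with no $v_i$ in $N[A]$.

Suppose that $m$ has no neighbour in $P$. Then $P$ is a $t$-free leg. By (4.5), $h$ has an even number of neighbours in the hole $xgg'v_1\cdots v_kFx$. They include the non-adjacent pair $x,v_k$, contrary to the parity rule.

So let $v_i$ be the first neighbour of $m$ in $P$. We have $i\ge2$, since there is no $C_4$. If $i<k$, then $mgg'v_1\cdots v_im$ is a hole in $S$ for which $x,t$ are hats with different neighbours. This contradicts (4.1) and Lemma 5(b).

Hence $i=k\ge2$. Now $v_k$ is adjacent to $h,m$ and non-adjacent to $g,g'$. By (4.4), it is a twin of $H$ with centre $h$. It is not adjacent to $x$, and $t$ is anticomplete to $\{h,m\}$. This contradicts Lemma 5(e). ∎

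**(4.7)** *If $g'v_1\cdots v_k$ is a leg, then $v_1\in S$, and $hmgg'v_1h$ is a standard hole.*

Suppose that $v_1$ is not adjacent to $h$. Then $k\ge2$, $v_1\notin H$, and the set of neighbours of $v_1$ in $H$ is $\{g'\}$ or $\{g',m'\}$.

In the first case, $v_2\notin H$, and $v_2$ is non-adjacent to $m,g,g'$. It is also non-adjacent to $m'$, since there is no $C_4$. By (4.1), $v_2$ is a pendant with foot $h$. The adjacent pendants $v_1,v_2$ contradict Lemma 5(a).

In the second case, take a pendant $p\in X$ and a hat $t\in X$. The hole $phmgtFp$ dominates $X$, and hence $v_1$. So $v_1$ is adjacent to $p$ or to $t$. The former gives the four-cycle $phm'v_1p$, and the latter contradicts Lemma 5(b).

Thus $v_1$ is adjacent to $h$. If $v_1\in X$, it is a twin with centre $m'$, contrary to (4.6). So $H'=hmgg'v_1h$ is a hole in $S$. A pendant of $H'$ in $X$ is neither big for $H$ nor a hat of $H$. It is therefore a pendant of $H$, and its foot is $h$. By (4.4) applied to $H'$, the stated labelling is standard. ∎

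We now apply Lemma 8(b) three times to reach a contradiction.

**First application.** Take a standard hole. The anchor $\{m,g\}$ does not dominate $m'$, so there is a leg $g'v_1\cdots v_k$. By (4.7), we may change the hole so that $m'=v_1$. Let $t\in X$ be a hat of this new hole.

If $t$ has a neighbour among the $v_i$, let $v_i$ be the first, and put $A_1=tg'v_1\cdots v_it$; here $i\ge2$. Otherwise put $A_1=tg'v_1\cdots v_kFt$. In either case $A_1$ is a hole that contains $t,g',m'$ and does not dominate $m$.

**Second application.** Using $A_1$ and $m$, we obtain a $t$-free leg $P$ at $g$. By (4.7), we may replace $m$ by the second vertex of $P$. The vertex $t$ remains a hat. Let $x$ be the end of $P$ in $X$, and let $A_2$ be the hole formed by $P$ and $gtFx$. It contains $t,g,m$ and does not dominate $m'$.

**Third application.** Using $A_2$ and $m'$, we obtain a $t$-free leg $P'$ at $g'$ with $P'\setminus\{g'\}$ anticomplete to $P$. Let $x'$ be its end in $X$.

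The paths $P$, $P'$ and $xFx'$, together with the edge $gg'$, form a hole. By (4.5), $h$ has an even number of neighbours in this hole. They include the non-adjacent pair $x,x'$, contrary to the parity rule.

Hence **$G[S]$ is chordal**.

## 5. Completing the proof

Our counterexample must violate (ii) or (iii). So $F$ is a hole, or a path $k_1\cdots k_n$ with $n\le3$. If $n=3$, then $S$ contains no edge exceptional for $F$.

If $x,x'\in X$ are non-adjacent and have a common neighbour in $S$, then they have no common neighbour in $F$. We classify such pairs.

- Suppose that $F$ is a path. The *type* of $x\in X$ lists the indices of its neighbours in $F$. Type $13$ would give a $C_4$. So the unordered pair has type $(1,2)$, $(2,3)$, $(1,3)$, $(1,23)$ or $(12,3)$.
- Suppose that $F$ is a hole. Any two vertices of $X$ are linked through $S$. By Lemma 5, the pair consists of two pendants with adjacent feet (type PP), a pendant and a hat (type PH), or a big vertex and a hat (type BH).

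When $F$ is a hole, the words pendant, hat and big refer to $F$ unless another hole is named. For a pair of type PH, there are two paths between its members with interior in $F$, and these two interiors cover $F$.

A *fork* $(s;x,x';u)$ consists of a vertex $s\in S$ and three pairwise non-adjacent neighbours $x,x'\in X$ and $u\in S$. Its type is that of the pair $x,x'$. A *route* for the fork is the interior $Q$ of a path $xFx'$. Each route gives a hole
$$A_Q=sxQx's,$$
of which $u$ is a pendant with foot $s$. By Lemma 5(a):

**(5.1)** *No pendant of $A_Q$ with foot in $Q$ is linked to $u$ with respect to $A_Q$.*

**(5.2)** *Suppose that the fork has type $(1,2)$, $(2,3)$ or PP, and let $Q$ be its two-vertex route. Then no $z\in X\setminus N[A_Q]$ is joined to $u$ by a path with interior in $S\setminus N[A_Q]$.*

Suppose that there is such a path. For type $(1,2)$, the vertex $z$ has type $3$. Then $k_3$ is a pendant of $A_Q$ with foot $k_2$, linked to $u$, contrary to (5.1). Type $(2,3)$ is symmetric.

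For type PP, Lemma 5(a),(c) shows that $z$ is a hat anticomplete to $Q$. Since $|F|\ge5$, it has a neighbour in the non-empty path $F\setminus N[Q]$. Through the given path and $F\setminus N[Q]$, the vertex $u$ is linked to a vertex of $F\cap N(Q)$. That vertex is a pendant of $A_Q$ with foot in $Q$, again contrary to (5.1). ∎

**(5.3)** *No $s\in S$ has three pairwise non-adjacent neighbours in $X$.*

If $F$ is a path, the three neighbours have types $1,2,3$. The one of type $2$ has exactly two neighbours, $s$ and $k_2$, in the hole formed by $s$, $F$ and the other two. This contradicts the parity rule.

If $F$ is a hole, the three are two pendants $p,p'$ and a hat $t$. Choose $pFt$ to contain the foot of $p'$. Then $p'$ has exactly two neighbours in the hole $spFts$, and they are non-adjacent. This is again a contradiction. ∎

**(5.4)** *There are no two forks of the form $(s;x,x';u)$ and $(u;z,z';s)$.*

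Suppose that there are. The four vertices $x,x',z,z'$ are distinct and pairwise non-adjacent, since there is no $C_4$. By (5.1), neither $z$ nor $z'$ has exactly one neighbour in a route of the first fork. The symmetric statement also holds.

Let $F$ be a path. One of $z,z'$ has exactly one neighbour in $F$. By the preceding observation and (5.2), the first fork has type $(1,23)$ or $(12,3)$. So does the second, by symmetry. The observation also shows that their types differ. Thus $su$ is exceptional for $F$, a contradiction.

Let $F$ be a hole. The two forks do not both contain a hat: a route of one would contain exactly one neighbour of the hat in the other. So we may assume that the first has type PP, with route $Q$. Then neither $z$ nor $z'$ is a pendant, so we may assume that $z$ is big and $z'$ is a hat. By Lemma 5(c), $z$ is adjacent to both vertices of $Q$. Hence $z'$ is anticomplete to $Q$, contrary to (5.2). ∎

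**(5.5)** *There is a fork $(s;x,x';u)$ such that $s$ is simplicial in $G[S]$ and $u$ has a neighbour $q\in S\setminus N[s]$.*

Let $s$ be any simplicial vertex of $G[S]$. It is not bisimplicial in $G$, so the complement of $G[N(s)]$ has an induced odd cycle. A cycle of length at least seven would give a $C_4$ in $G$. A cycle of length five would give a five-hole in $N(s)$. Since $N(s)\cap S$ is a clique, three consecutive vertices of that hole would lie in $X$, contrary to Lemma 7 with $D=F$.

So $s$ has three pairwise non-adjacent neighbours. By (5.3), exactly one of them lies in $S$. Thus every simplicial vertex of $G[S]$ is the first vertex of a fork.

Suppose that (5.5) is false. Since $G[S]$ is chordal, it has a simplicial vertex $s_0$. Put
$$Z=\{s\in S: N[s]\cap S=N[s_0]\cap S\}.$$
This is a clique of simplicial vertices of $G[S]$. Every fork $(s;x,x';u)$ with $s\in Z$ has $u\in Z$. Indeed, $N[s]\cap S\subseteq N[u]$ because $s$ is simplicial, and $N[u]\cap S\subseteq N[s]$ by our supposition.

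For $x,x'\in X$, the sets $N(x)\cap Z$ and $N(x')\cap Z$ are disjoint or nested. Otherwise, take $a,b,c\in Z$ adjacent to only $x$, only $x'$, and both, respectively. Then $c$ has exactly four neighbours in the hole $xabx'Fx$.

Draw an arc $s\to u$ for each fork $(s;x,x';u)$ with $s\in Z$. Every vertex of $Z$ has an outgoing arc. Take a shortest directed cycle $s_1\to\cdots\to s_k\to s_1$. By (5.4), $k\ge3$.

In a fork giving the arc $s_i\to s_{i+1}$, the two vertices of $X$ have nested neighbourhoods in $Z$. Let $x_i$ be one with the larger neighbourhood. If $x_i$ is non-adjacent to $s_j$, then $s_i\to s_j$ is an arc. Since the cycle is shortest, $x_i$ is adjacent to all its vertices except $s_{i+1}$. But then $N(x_1)\cap Z$ and $N(x_2)\cap Z$ both contain $s_1$ and are not nested, a contradiction. ∎

Fix a fork and a vertex $q$ as in (5.5). Since there is no $C_4$, $q$ is non-adjacent to $x,x'$. Let $S_0$ be the component of $S\setminus N[\{s,x,x'\}]$ containing $q$, and put
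$$Y=N(S_0)\setminus N[\{s,x,x'\}]\subseteq X.$$
Note that $u$ has a neighbour in $S_0$. Lemma 8(a), applied to $A_Q$ and $q$, gives:

**(5.6)** *For every route $Q$, some vertex of $Y$ has no neighbour in $Q$.*

By (5.2), this excludes types $(1,2)$, $(2,3)$ and PP. It excludes type $(1,3)$, where $Q=F$. It also excludes type PH. In that case, choose a route containing the feet of all pendants in $X$, of which there are at most two. By Lemma 5(b),(c), this route dominates $Y$.

So, reversing $F$ if necessary, the fork has type $(12,3)$ or BH. Write $\{x,x'\}=\{y,t\}$, where $y$ has type $12$ or is big, and $t$ has type $3$ or is a hat.

**(5.7)** *There is a vertex $h\in F\cap N(y)$ such that some component of $G\setminus N[\{h,y,s\}]$ is contained in $S$.*

Let $S_1$ be the component of $S\setminus N[\{s,y\}]$ containing $S_0$. It suffices to find $h\in F\cap N(y)$ such that $\{h,y,s\}$ dominates $N(S_0)$ or $N(S_1)$.

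First let $F$ be a path. By (5.6), some $p\in Y$ has type $1$. Then $y$ is a bug, with apex $s$, of the hole
$$suS_0pk_1k_2k_3ts.$$
Every vertex of $N(S_1)\setminus N[\{s,y\}]$ lies in $X$ and in the same component of $G\setminus N[\{s,y\}]$ as $p$. By Lemma 6, it is anticomplete to $\{k_2,k_3\}$, so it is adjacent to $k_1$. Take $h=k_1$.

Now let $F$ be a hole, and let $g,g'$ be the neighbours of $t$ in $F$. They are interior to a sector $\Sigma=e\cdots gg'\cdots e'$ of $y$. Its subpaths $Q=e\cdots g$ and $Q'=g'\cdots e'$ are routes. By Lemma 5, each vertex of $X\setminus N[y]$ is of one of two kinds:

- a hat or big vertex, with exactly two neighbours in $\Sigma$, which are adjacent;
- a pendant whose foot is adjacent to $y$.

The vertices of $Y$ of the first kind are hats of the hole $\Sigma\cup\{y\}$, linked through $S_0$. They therefore have the same neighbours in $\Sigma$, and one of $Q,Q'$ dominates them all. By (5.6), $Y$ contains a pendant $p$. Its foot $h$ is adjacent to $y$, and $h\ne e,e'$ by (5.1). Hence $h\notin\Sigma$.

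**Case 1: $h$ is adjacent to $e$ or $e'$.** By symmetry, assume that it is adjacent to $e$. Then $y$ is a bug, with apex $s$, of the hole $suS_0phQts$. Let $C$ be the component of $G\setminus N[\{s,y\}]$ containing $S_1\cup\{p\}$. By Lemma 6, $C$ is anticomplete to $Q$. It is also anticomplete to the interior of $\Sigma$, since that interior is connected, avoids $N[\{s,y\}]$, and contains $g$.

Suppose that $b\in N(S_1)\setminus N[\{h,y,s\}]$. Then $b\in X\cap C$, so $b$ is not of the first kind. Thus it is a pendant, and its foot $h'$ is adjacent to $y$. By Lemma 5(a), $h'$ is the neighbour of $h$ in $F$ other than $e$. In particular, $h'$ is anticomplete to $Q\cup\{t\}$.

If $t$ has a neighbour in $S_1\cup\{b\}$, then
$$tsy,\qquad tQy,\qquad tS_1bh'y$$
form a theta. Otherwise, $y$ has exactly the four neighbours $s,h',h,e$ in the hole $suS_1bh'hQts$. Both are impossible. So $\{h,y,s\}$ dominates $N(S_1)$.

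**Case 2: $h$ is adjacent to neither $e$ nor $e'$.** Now $y$ has three pairwise non-adjacent neighbours in $F$. By Lemma 5(d), $X\setminus N[y]$ contains no big vertex.

Suppose that $b\in N(S_0)\setminus N[\{h,y,s\}]$. With respect to $A_Q$, the vertex $h$ is a pendant with foot $y$. The connected set $S_0\cup\{p\}$ avoids $N[A_Q]$ and contains neighbours of both $b$ and $h$. By Lemma 5(a), $b$ is not a pendant of $A_Q$ with foot $t$. Hence $b\notin S$, so $b$ is a hat or a pendant of $F$.

If $b$ is a pendant of $F$, then its foot $h'$ is adjacent to $h$ and $y$, and lies outside $\Sigma$. The previous paragraph then shows that $b$ is non-adjacent to $t$.

Let $J$ be the path of $F$ from $h$ to $g$ avoiding $g'$. It contains $e$. If $b$ is a pendant, exchange the two sides of $\Sigma$ if necessary so that $h'\in J$. The parity rule for the hole $suS_0pJts$ shows that $y$ has an even number of neighbours in $J$.

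- If $b$ is a hat, then $y$ has an even number of neighbours in the hole $bS_0pJb$, including the non-adjacent pair $h,e$.
- If $b$ is a pendant, then $y$ has an even number of neighbours in the hole $suS_0b(J\setminus\{h\})ts$, including the non-adjacent pair $s,e$.

Both contradict the parity rule. So $\{h,y,s\}$ dominates $N(S_0)$. This proves (5.7). ∎

The component given by (5.7) is a proper subset of $S$, since it omits $s$. By the minimality of $S$, statement (iii) holds for this component and the path $hys$. So there are an edge $cc'$ in the component and four pairwise non-adjacent vertices $a,b,a',b'\in S\cup X$ whose neighbours in $\{h,y,s,c,c'\}$ are exactly
$$a:\{c,h\},\qquad b:\{c,y,s\},\qquad a':\{c',s\},\qquad b':\{c',h,y\}.$$

The vertices $b,a'$ are non-adjacent neighbours of $s$. Since $s$ is simplicial in $G[S]$, one of them lies in $X$, and so has a neighbour in $F$. Let $L$ be a shortest path in $F$ from $h$ to a vertex adjacent to $b$ or $a'$. Its last vertex is not adjacent to both, since that would give a $C_4$ through $s$. So exactly one of $b,a'$ has a neighbour in $L$.

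If it is $a'$, then
$$cc'a',\qquad cbsa',\qquad caLa'$$
form a theta with ends $c,a'$. If it is $b$, then
$$c'cb,\qquad c'a'sb,\qquad c'b'Lb$$
form a theta with ends $c',b$. This contradiction proves Theorem 4, and hence Theorem 1. ∎

## References

1. L. Addario-Berry, M. Chudnovsky, F. Havet, B. Reed and P. Seymour, Bisimplicial vertices in even-hole-free graphs, *J. Combin. Theory Ser. B* 98 (2008), 1119–1164.
2. R. Bourneuf, M. Bucić, L. Cook and J. Davies, On polynomial degree-boundedness, *Advances in Combinatorics* (2024).
3. M. Chudnovsky and P. Seymour, Even-hole-free graphs still have bisimplicial vertices, *J. Combin. Theory Ser. B* 161 (2023), 331–381. Statement numbers refer to arXiv:1909.10967.
4. M. Conforti, G. Cornuéjols, A. Kapoor and K. Vušković, Even and odd holes in cap-free graphs, *J. Graph Theory* 30 (1999), 289–308.
5. M. Conforti, G. Cornuéjols, A. Kapoor and K. Vušković, Even-hole-free graphs, Part I: Decomposition theorem, *J. Graph Theory* 39 (2002), 6–49.
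6. M. V. G. da Silva and K. Vušković, Triangulated neighborhoods in even-hole-free graphs, *Discrete Math.* 307 (2007), 1065–1073.
7. M. V. G. da Silva and K. Vušković, Decomposition of even-hole-free graphs with star cutsets and 2-joins, *J. Combin. Theory Ser. B* 103 (2013), 144–183.
8. G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
9. A. Girão and Z. Hunter, Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree, arXiv preprint (2023).
10. S. Huang, Y. Zhou and Y. Chang, The optimal chromatic bound for even-hole-free graphs without induced seven-vertex paths, arXiv:2602.04403.
11. D. Kühn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, *Combinatorica* 24 (2004), 287–304.
12. Z.-X. Song, The Erdős–Lovász Tihany Conjecture holds for all even-hole-free graphs, arXiv:2607.20376.
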